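\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\title{Isolated Extensions by Descent on Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ID}{\mathrm{ID}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\begin{abstract}
 We give a short proof of Guingona's theorem that a formula $\varphi(x;y)$ is dependent if and only if every $\varphi$-type has a $\varphi$-isolated elementary $\varphi$-extension, including the bound $2 \cdot \ID(\varphi)$ on the number of new parameters.  The proof rests on one lemma, which uses only the pigeonhole principle and compactness.  We also show that $\ID(\varphi)$ new parameters suffice when $\varphi$ is stable, and that both bounds are optimal.
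\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Stable formulas are exactly those whose types are always definable \cite{shelah}.  For dependent (NIP) formulas, Guingona \cite{guingona} found a substitute, the Isolated Extension Theorem (Theorem \ref{main} below; see also \cite{thesis}).  It says that if $\varphi$ is dependent, then any $\varphi$-type $p$ over a set $B$ can be made $\varphi$-isolated by adding at most $2 \cdot \ID(\varphi)$ parameters, taken from an elementary extension of the structure in which $B$ is named.

The proof in \cite{guingona} chooses a maximal ``good configuration,'' an array of pairs of new parameters in which the two members of each pair have the same $\Delta$-type over $B$ together with any transversal of the other pairs.  It then reaches isolation through six lemmas, using the average type of an ultrafilter and a covering of the space of complete types extending $p$.  Chernikov and Simon \cite[Section 1]{cs} later gave a short proof, by invariant types and Morley sequences, of a strengthening of its corollary on stable embeddability.  Their argument produces an ``honest definition'' of $p$, and does not give $\varphi$-isolation or the bound.

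Our proof of the full theorem replaces the configuration by a single number: the largest size of a subset \emph{of the original set $B$} that is shattered by the formula built so far.  As long as $p$ is not isolated relative to this formula, the pigeonhole principle supplies two parameters that lower the number.  Nothing has to be maintained about the pairs chosen earlier, and no ultrafilters, indiscernible sequences or complete types are needed.

Several ingredients come from earlier work.  The idea of adding two similar parameters with opposite signs, and of exchanging one for the other to obtain an independent set, is Guingona's, who in turn acknowledges work of Shelah.  Enlarging a shattered set by a point on both sides of which it is shattered is the familiar step in the inductive proof of the Sauer--Shelah lemma.  Passing repeatedly to a subclass of smaller VC-dimension is the strategy of Chen, Cheng and Tang \cite{cct}, which Bays, Kaplan and Simon \cite[Section 3.1]{bks} adapted to construct compressible types.  Chernikov \cite[Section 3]{chernikov} uses such a descent for sample compression and, as we do, measures the dimension on the sample while imposing conditions outside it.  Our contribution is the descent step, Lemma \ref{descent}, which accounts for isolation and the bound at once.

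Section \ref{sec:defs} contains the definitions and the statement of the theorem, and Section \ref{sec:proof} contains the whole proof.  In Section \ref{sec:stable} we halve the bound for stable formulas and show that neither bound can be lowered.

\section{Definitions and The Isolated Extension Theorem}\label{sec:defs}

Let $T$ be a complete theory, possibly multi-sorted, and let $\varphi(x;y)$ be a formula, where $x$ and $y$ are finite tuples of variables.  By a \emph{parameter} we mean a tuple of the sort of $y$.  Write $\varphi^1$ for $\varphi$ and $\varphi^0$ for $\neg\varphi$.

A \textbf{$\varphi$-type} with domain $B$, where $B$ is a set of parameters in a model of $T$, is a consistent set of the form $\{ \varphi(x;b)^{s(b)} : b \in B \}$ with $s \in {}^B 2$.  The set of these is $S_\varphi(B)$.  For $p \in S_\varphi(B)$ and $F \subseteq B$, we write $p \res F$ for the part of $p$ with domain $F$.

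\begin{defn}
 A set $D$ of parameters is \textbf{$\varphi$-independent} if the set $\{ \varphi(x;b)^{s(b)} : b \in D \}$ is consistent for every $s \in {}^D 2$.  The formula $\varphi$ is \textbf{dependent} if the sizes of such sets in models of $T$ have a finite bound.  The largest size is then the \textbf{independence dimension}, $\ID(\varphi)$.
\end{defn}

\begin{defn}
 A $\varphi$-type is \textbf{$\varphi$-isolated} if it is implied by one of its finite subsets.
\end{defn}

If $B$ is a set of parameters in $M \models T$, then $(M;B)$ denotes the expansion of $M$ by a predicate $P(y)$ for $B$.

\begin{defn}
 An \textbf{elementary $\varphi$-extension} of $p \in S_\varphi(B)$ is a $\varphi$-type $p' \supseteq p$ such that $\dom(p') \subseteq B'$ for some $(N;B') \succeq (M;B)$.
\end{defn}

\begin{thm}[The isolated extension theorem, \cite{guingona}]\label{main}
 The following conditions on $\varphi(x;y)$ are equivalent:
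 \begin{itemize}
  \item [(i)] $\varphi$ is dependent;
  \item [(ii)] for every $M \models T$ and every set $B$ of parameters in $M$, each $p \in S_\varphi(B)$ has a $\varphi$-isolated elementary $\varphi$-extension $p'$.
 \end{itemize}
 When they hold, $p'$ can be chosen with $|\dom(p') - B| \le 2 \cdot \ID(\varphi)$.
\end{thm}

The proof finds $p'$ inside any prescribed $|B|^+$-saturated extension of $(M;B)$.  So we also recover the definability result of \cite{guingona}, with one extension serving for all types.

\begin{cor}\label{definability}
 Let $(N;B') \succeq (M;B)$ be $|B|^+$-saturated.  For every dependent $\varphi(x;y)$ and $p \in S_\varphi(B)$, there is a finite conjunction $\delta(x)$ of instances of $\varphi$ and $\neg\varphi$ over $B'$ such that, for all $b \in B$,
 \[
  \varphi(x;b) \in p \iff N \models \forall x\, (\delta(x) \rightarrow \varphi(x;b)).
 \]
\end{cor}

\begin{proof}
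 Let $\delta$ be the conjunction of a finite subset of $p'$ that implies $p'$.  Then $\delta$ is consistent and implies $p$.
\end{proof}

\section{The Proof of the Isolated Extension Theorem}\label{sec:proof}

We begin with (ii) $\Rightarrow$ (i), for which we repeat the argument of \cite{guingona}.  If $\varphi$ is not dependent, compactness gives a model $M$ containing an infinite $\varphi$-independent set $B$.  Take any $p \in S_\varphi(B)$, any elementary $\varphi$-extension $p'$ of $p$, and any finite $p_0 \subseteq p'$.  Choose $b \in B - \dom(p_0)$.  Every finite subset of $B'$ is $\varphi$-independent, by elementarity.  So $p_0$ is consistent with both $\varphi(x;b)$ and $\neg\varphi(x;b)$, and hence $p_0 \nvdash p'$.  Thus (ii) fails.

Now let $\varphi$ be dependent, and fix $M$, $B$ and $p \in S_\varphi(B)$.  If $B$ is finite we may take $p' = p$, so assume that $B$ is infinite.  Fix a $|B|^+$-saturated $(N;B') \succeq (M;B)$.  Formulas may have parameters in $N$, and consistency and implication are taken modulo the elementary diagram of $N$.

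\begin{defn}
 A formula $\gamma(x)$ \textbf{shatters} a finite set $D \subseteq B$ if
 \[
  \gamma(x) \wedge \bigwedge_{b \in D} \varphi(x;b)^{s(b)}
 \]
 is consistent for every $s \in {}^D 2$.  For consistent $\gamma$, let $d(\gamma)$ be the largest size of a subset of $B$ that $\gamma$ shatters.
\end{defn}

Shattered sets are $\varphi$-independent, so $0 \le d(\gamma) \le \ID(\varphi)$.  For parameters $c_0$ and $c_1$, put
\[
 \gamma[c_0,c_1] \;=\; \gamma(x) \wedge \neg\varphi(x;c_0) \wedge \varphi(x;c_1).
\]

\begin{lem}\label{descent}
 Suppose that $\gamma(x)$ is consistent with $p$, and that there is no finite $p_0 \subseteq p$ with $p_0 \cup \{\gamma\} \vdash p$.  Then there are $c_0, c_1 \in B'$ such that $\gamma[c_0,c_1]$ is consistent with $p$ and $d(\gamma[c_0,c_1]) < d(\gamma)$.
\end{lem}

\begin{proof}
 It is enough to find, for each finite $F \subseteq B$, parameters $b_0, b_1 \in B$ such that
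 \begin{itemize}
  \item [(a)] $\gamma[b_0,b_1]$ is consistent with $p \res F$, and
  \item [(b)] every $D \subseteq F$ shattered by $\gamma[b_0,b_1]$ has $|D| < d(\gamma)$.
 \end{itemize}
 Indeed, these are first-order conditions on $(b_0,b_1)$, over $F$ and the parameters of $\gamma$, and they get stronger as $F$ grows.  By saturation, one pair from $B'$ then satisfies them for all $F$.

 Fix $F$.  Color each $b \in B$ by two pieces of data: the sign that $p$ gives to $\varphi(x;b)$, and the set of $\varphi$-types with domain contained in $F$ that are consistent with $\gamma(x) \wedge \varphi(x;b)$.  There are finitely many colors, so some finite set $R$ with $F \subseteq R \subseteq B$ meets every color class.

 By hypothesis, some realization $a$ of $(p \res R) \cup \{\gamma\}$ disagrees with $p$ at some $b \in B$.  Take $r \in R$ with the color of $b$.  Since $p$ gives $b$ and $r$ the same sign, and $a$ agrees with $p$ at $r$, exactly one of $\varphi(a;b)$ and $\varphi(a;r)$ holds.  List $b$ and $r$ as $b_0, b_1$ so that $a$ satisfies $\gamma[b_0,b_1]$.  This gives (a).

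 For (b), let $\gamma[b_0,b_1]$ shatter $D \subseteq F$.  Then $b_0 \notin D$, as $\gamma[b_0,b_1]$ implies $\neg\varphi(x;b_0)$.  Every choice of signs on $D$ is consistent with $\gamma(x) \wedge \neg\varphi(x;b_0)$.  It is also consistent with $\gamma(x) \wedge \varphi(x;b_1)$, and hence with $\gamma(x) \wedge \varphi(x;b_0)$, because $b_0$ and $b_1$ have the same color.  So $\gamma$ shatters the subset $D \cup \{b_0\}$ of $B$, and $|D| < d(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (i) $\Rightarrow$ (ii) and the bound]
 Start with the formula $x = x$, and replace $\gamma$ by $\gamma[c_0,c_1]$ for as long as Lemma \ref{descent} applies.  Each step preserves consistency with $p$ and lowers $d(\gamma)$, so there are at most $\ID(\varphi)$ steps.  Let $q$ be the set of instances of $\varphi$ and $\neg\varphi$ that were added.  Then $p' = p \cup q$ is a $\varphi$-type with $\dom(p') \subseteq B'$ and $|\dom(p') - B| \le 2 \cdot \ID(\varphi)$.  Since the lemma no longer applies, some finite $p_0 \subseteq p$ has $p_0 \cup q \vdash p$.  Thus the finite set $p_0 \cup q \subseteq p'$ implies $p'$.
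\end{proof}

\begin{rem}
 We could equally start from the conjunction $\gamma$ of any finite subset of $p$.  This gives the bound $2 \cdot d(\gamma)$, which depends only on the $\varphi$-types over $B$ that lie near $p$.  The argument then works for an arbitrary formula $\varphi$, provided that the subsets of $B$ shattered by $\gamma$ have bounded size.
\end{rem}

\section{The Number of New Parameters for Stable $\varphi$}\label{sec:stable}

Recall that $\varphi$ is \textbf{stable} if there are no $t < 2$ and $a_i, b_i$ ($i < \omega$), in any model of $T$, such that $\varphi(a_j;b_i)^t$ holds exactly when $i < j$.  Stable formulas are dependent.  For them, one parameter at each step of the descent is enough.  The extra ingredient is the standard construction of an order from a failure of definability.

\begin{prop}\label{stable}
 If $\varphi$ is stable, then $p'$ in Theorem \ref{main} can be chosen with $|\dom(p') - B| \le \ID(\varphi)$.
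\end{prop}

\begin{proof}
 Keep the notation of Section \ref{sec:proof}, and let $\gamma$ satisfy the hypotheses of Lemma \ref{descent}.  We find a finite $E \subseteq B$, some $c \in B'$ and some $t < 2$ such that, with $\delta = \gamma \wedge \bigwedge (p \res E)$, the formula $\delta(x) \wedge \varphi(x;c)^{1-t}$ is consistent with $p$ and has smaller $d$ than $\gamma$.  This step uses at most one parameter outside $B$, so iterating it as before proves the proposition.

 For finite $F \subseteq B$, let $X_F$ be the set of $b \in B$ such that $(p \res F) \cup \{\gamma\}$ does not imply $p \res \{b\}$.  These sets are nonempty and shrink as $F$ grows, so they all belong to some ultrafilter on $B$.  Below, ``almost all'' refers to this ultrafilter.  Choose $t$ so that $\varphi(x;b)^t \in p$ for almost all $b$.

 We claim that, for some finite $E \subseteq B$, every realization $a$ of $p \res E$ in $N$ satisfies $\varphi(a;b)^t$ for almost all $b$.  If not, choose $a_j$ and $b_j$ recursively.  Let $a_j$ realize $p \res \{b_i : i < j\}$ and satisfy $\varphi(a_j;b)^{1-t}$ for almost all $b$.  Then let $b_j \in B$ be such that $\varphi(x;b_j)^t \in p$ and $\varphi(a_k;b_j)^{1-t}$ holds for all $k \le j$.  Now $\varphi(a_j;b_i)^t$ holds exactly when $i < j$, contrary to stability.

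 Fix such an $E$ and a finite $F \subseteq B$.  Almost all $b \in B$ have the following properties:
 \begin{itemize}
  \item [(1)] $b \in X_{E \cup F}$ and $\varphi(x;b)^t \in p$;
  \item [(2)] every $\varphi$-type with domain contained in $F$ that is consistent with $\delta$ is consistent with $\delta(x) \wedge \varphi(x;b)^t$.
 \end{itemize}
 For (2), apply the claim to one realization in $\delta(N)$ of each of these finitely many types.  Take such a $b$.  By (1), the formula $\delta(x) \wedge \varphi(x;b)^{1-t}$ is consistent with $p \res F$.  If it shatters $D \subseteq F$, then $b \notin D$, and by (2) $\gamma$ shatters $D \cup \{b\}$.  Hence $|D| < d(\gamma)$.  Saturation now gives $c$, as in Lemma \ref{descent}.
\end{proof}

Both bounds are attained in every dimension $n \ge 1$.  Let $M = (\mathbb{R}; <, 0, \dots, n-1)$, let $x = (x_0, \dots, x_{n-1})$, and consider
\[
 \varphi_=(x;u,v) = \bigvee_{i<n} (v = i \wedge x_i = u), \qquad
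 \varphi_<(x;u,v) = \bigvee_{i<n} (v = i \wedge x_i < u).
\]
For either formula, the set $\{(0,i) : i < n\}$ is independent, and the members of any independent set have distinct second coordinates in $\{0, \dots, n-1\}$.  So both have independence dimension $n$.  The formula $\varphi_=$ is stable, being a Boolean combination of equalities.

Let $\varphi$ be one of these formulas, let $B = \mathbb{Q} \times \{0, \dots, n-1\}$, and let $p$ be the $\varphi$-type of $(\sqrt{2}, \dots, \sqrt{2})$ over $B$.  Suppose that a finite set $p_0$ isolates an elementary $\varphi$-extension of $p$.  Each member of $p_0$ constrains a single coordinate of $x$, and $p_0$ excludes every rational value for every coordinate.

For $\varphi_=$, finitely many inequations cannot do this.  So for each $i$ the set $p_0$ contains a formula saying $x_i = u$ with $u \notin \mathbb{Q}$, and $n$ new parameters are needed.  For $\varphi_<$, the values of $x_i$ allowed by $p_0$ form a nonempty half-open interval inside the cut of $\sqrt{2}$ over $\mathbb{Q}$.  An interval meeting this cut contains a rational if it is unbounded or has a rational endpoint.  So for each $i$ there are two distinct endpoints outside $\mathbb{Q}$, and $2n$ new parameters are needed.

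\end{document}
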